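\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\IQC}{\mathsf{IQC}}
\newcommand{\IHA}{\mathsf{I}\text{-}\mathsf{HA}^{\omega}}
\newcommand{\WEHA}{\mathsf{WE}\text{-}\mathsf{HA}^{\omega}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\IP}{\mathsf{IP}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\Dial}{\mathfrak{Dial}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tle}{\trianglelefteq}
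\newcommand{\dn}{{\downarrow}}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\Settle}{\mathrm{Settle}}
\newcommand{\At}{\mathbb{A}}

\title{The logic of Gödel's Dialectica interpretation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gödel's \emph{Dialectica interpretation} is sound for intuitionistic logic, but it also validates choice, Markov's principle and independence of universal premises. The theory of \emph{Dialectica fibrations} explains where these principles come from. It leaves open how much logic they entail.

We prove that the interpretation is \emph{complete}. A propositional formula is intuitionistically provable exactly when all its arithmetical instances have an interpretation in Gödel's System T. The same holds for first-order sentences once their quantifiers are relativised, as they must be, and one substitution serves for all sentences. We also embed every Kripke model on a countable tree in a Gödel fibration whose quantifier-free predicates are classical, and we prove propositional completeness for Spector's extensional version of the interpretation, with sentences of finite type as instances. The two versions differ: $\Sigma^0_2$ instances suffice for Gödel's, whereas in Spector's they obey a non-intuitionistic law.
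\end{abstract}

\section{Introduction}

In 1958 Gödel assigned to each formula $A$ of arithmetic a formula $A^D=\exists x\forall y\,A_D(x,y)$ with a decidable matrix, and showed how a proof of $A$ in Heyting arithmetic yields a witness for $x$ in his \emph{System T} of functionals~\cite{godel}. De Paiva turned this translation into a construction on categories~\cite{depaiva}. Hyland~\cite{hyland} and Hofstra~\cite{hofstra} extended it to fibrations, where it freely adds first universal and then existential quantifiers. The resulting fibrations were characterised internally, as \emph{Gödel fibrations}, by Trotta, Spadetto and de Paiva~\cite{tsp21}, and in the dependent case by Trotta, Weinberger and de Paiva~\cite{twp}.

A recurring aim of this work is to identify the logical principles that the interpretation validates. Skolemisation, Markov's principle and independence of universal premises have all been derived from the categorical structure~\cite{tsp21,tsp23,twp}. Such results bound the logic of the interpretation from below. They give no upper bound, because the principles hold at all finite types and may combine to prove laws in which no functional is mentioned.

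This does happen for neighbouring interpretations. The logic of Heyting arithmetic itself is intuitionistic, by de Jongh's theorem~\cite{dejongh,smorynski,leivant}. But Rose found a propositional formula that is Kleene realizable and not intuitionistically provable~\cite{rose}. Plisko showed that if the Dialectica translation is read in the hereditarily recursive operations, then its predicate logic is not even recursively enumerable~\cite{plisko}. For Gödel's own interpretation, with witnesses in System T, to our knowledge even the propositional logic had not been determined.

Our main result is a converse to Gödel's soundness theorem (Theorems~\ref{thm:main} and~\ref{thm:prop}). \emph{A first-order sentence is intuitionistically provable if and only if all its arithmetical instances with relativised quantifiers have a Dialectica interpretation in System T.} In particular, the propositional logic of the interpretation is exactly intuitionistic propositional logic. Relativisation cannot be omitted, since Markov's principle is a first-order schema. The theorem says that the additional principles only reflect the special nature of the domains over which one quantifies. None of their consequences survives as a new law for arbitrary definable domains.

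Conceptually, the difficulty is that Gödel's matrices are \emph{classical}. Every failure of a logical law has to be caused by a missing functional, and every hypothesis has to be witnessed by a functional that may then be used freely. We show that any Kripke model can be simulated in this way. In fibrational terms, the Heyting algebra of upsets of any countable tree embeds in the Dialectica construction of a fibration of Boolean algebras (Theorem~\ref{thm:fib}).

Technically, we let a \emph{walk} move up and down a Kripke tree, and represent an upset $P$ by the sentence ``the walk eventually stays in $P$''. The walk returns to the root forever, so these sentences are false unless $P$ is the whole tree. The interpretation distinguishes them because no available functional can foresee the returns. To obtain the correct implications we need further functionals, which locate the places where a given prediction fails. These become available for making predictions in their turn, and most of the work lies in resolving this circularity.

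Gödel's equality between functionals is intensional, and our first construction uses this. Spector's weakly extensional system~\cite{spector,kohlenbach} needs a second construction, with transfinite time. It gives propositional completeness for sentences of finite type (Theorem~\ref{thm:ext}). We end by showing that the first construction cannot be made extensional (Theorem~\ref{thm:law}).

\section{The Dialectica interpretation}

We fix notation and collect the facts we need, following~\cite{troelstra}. The metatheory is ZFC.

Finite types are generated from the type $0$ of numbers by $\to$, and we write $1=0\to0$ and $2=1\to 0$. The theory $\T$ is the quantifier-free part of intensional finite-type arithmetic $\IHA$. It has zero, successor, combinators $\mathsf k$ and $\mathsf s$, simultaneous recursors, and functionals $\mathsf{eq}_\rho$ deciding equality at each type $\rho$. In Spector's variant $\WEHA$ there are no $\mathsf{eq}_\rho$. Equality at higher types is pointwise, and from $A_0\to s=t$ with $A_0$ quantifier-free one may infer $A_0\to r[s]=r[t]$. \emph{Arithmetical} formulas are those of first-order arithmetic with symbols for the primitive recursive functions.

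Variables may stand for tuples. The translation $A^D=\exists x\forall y\,A_D(x,y)$ is the usual one. In particular, if $B^D=\exists u\forall v\,B_D(u,v)$, then
\[(A\to B)^D=\exists U,Y\,\forall x,v\,\big(A_D(x,Yxv)\to B_D(Ux,v)\big).\]
A sentence $A$ is \textbf{interpretable} if $\T\vdash A_D(t,y)$ for some closed terms $t$. Consider the following principles at all types, with $A_0$ quantifier-free:
\begin{align*}
\AC:&\quad \forall x\exists y\,A(x,y)\to\exists f\forall x\,A(x,fx),\\
\IP:&\quad (\forall x\,A_0\to\exists y\,B)\to\exists y\,(\forall x\,A_0\to B),\\
\MP:&\quad \neg\neg\exists x\,A_0\to\exists x\,A_0.
\end{align*}

\begin{theorem}[{Gödel, Yasugi; see \cite[Section~3.5]{troelstra}}]\label{thm:sound}
The theory $\IHA+\AC+\IP+\MP$ proves $A\leftrightarrow A^D$ for all $A$, and it proves a sentence if and only if that sentence is interpretable. The same holds for $\WEHA$ and its quantifier-free part.
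\end{theorem}

\subsection{Structures and forcing}

\begin{definition}[structure]
A \textbf{structure} $M$ consists of non-empty sets $M_\rho$ with application maps $M_{\rho\to\tau}\times M_\rho\to M_\tau$, where $M_0=\N$, and of elements satisfying the equations for successor, the combinators and the recursors. We allow an additional base type. For a sentence $A$ with parameters from $M$, whose prime formulas are equations of type $0$, we say that $M$ \textbf{forces} $A$, written $M\Vdash A$, if $A^D$ is true in $M$. A formula is forced if its universal closure is.
\end{definition}

We say that $M$ \emph{contains} a function or relation if some element of $M$ represents it or its characteristic function. The proof of soundness applies unchanged in any structure. Hence \emph{the forced formulas are closed under intuitionistic predicate logic, and they include all equivalences $A\leftrightarrow A^D$ and all universal sentences true in $M$.} We refer to the use of this fact as \emph{reasoning in $M$}.

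\begin{example}[Dialectica fibrations]\label{ex:fib}
Let $\mathsf B$ be a well-pointed cartesian closed category generated by a natural numbers object, whose points are the numerals, and one further object that has a point. Suppose that every set of points of an object has a characteristic morphism, and let $\mathsf p$ be the fibration of all sets of points. Its fibres are Boolean algebras, and $\Dial(\mathsf p)$ is a Gödel fibration~\cite{tsp21}. The objects of the fibre $\Dial(\mathsf p)_1$ are triples $(X,Y,\alpha\subseteq X\times Y)$, and its arrows are the witnesses of the implication displayed above. The points of $\mathsf B$ form a structure $M$. The poset reflection of $\Dial(\mathsf p)_1$ is the Heyting algebra of sentences ordered by $M\Vdash A\to B$.
\end{example}

\subsection{Kripke models}\label{sec:kripke}

We write $\IPC$ and $\IQC$ for intuitionistic propositional and predicate logic. The language has countably many relation symbols of each arity, and no equality or function symbols. We reserve a unary symbol $E$. For a sentence $\varphi$ without $E$, its \textbf{relativisation} $\varphi^E$ is $\exists x\,E(x)\to\varphi'$, where $\varphi'$ is $\varphi$ with all quantifiers restricted to $E$. An \textbf{instance} of a sentence is obtained by substituting formulas for its relation symbols.

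If $\IQC\vdash\varphi$ then $\IQC\vdash\varphi^E$. If $\IQC\nvdash\varphi$ then $\varphi^E$ fails in a Kripke model with \emph{constant} domain. Indeed, take the union of the domains of a countermodel to $\varphi$, and let $E(d)$ hold at the nodes where $d$ exists. So we only need models with constant domain.

\begin{definition}[tree model]
A \textbf{tree} is a set $K\subseteq\N$ with a partial order $\tle$ and a least element $w_0$, in which the predecessors of each node form a finite chain. We write $\dn S$ for the downward closure of $S\subseteq K$. The upsets form a Heyting algebra $\Up(K)$, where $P\Rightarrow Q$ is $K\setminus\dn(P\setminus Q)$. A \textbf{tree model} assigns an upset $\val{R(\vec d)}$ to each atomic sentence with parameters $\vec d$ from $\N$. This extends to all sentences, the quantifiers being unions and intersections over $\N$.
\end{definition}

We identify sentences with their Gödel numbers, and attach to a tree model a family of sets $S_\chi\subseteq K$ and a function $\delta$.
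\begin{itemize}
\item If $\chi$ is a disjunction or an existential sentence, then $\val\chi=\bigcup_d P_d$, where the $P_d$ are the values of its immediate subsentences. For $w\in\val\chi$, let $\delta(\chi,w)$ be the least $d$ such that $P_d$ contains the lowest node of $\val\chi$ below $w$.
\item If $\chi$ is an implication or a universal sentence, then $\val\chi=\bigcap_d(P_d\Rightarrow Q_d)$. Here $P_d$ and $Q_d$ do not depend on $d$ in the first case, and $P_d=K$ in the second. Put $S_\chi=\bigcup_d(P_d\setminus Q_d)$, so that $\val\chi=K\setminus\dn S_\chi$. For $w\in S_\chi$, let $\delta(\chi,w)$ be the least $d$ with $w\in P_d\setminus Q_d$.
\end{itemize}
In all other cases $S_\chi=\emptyset$ and $\delta(\chi,w)=0$. The \textbf{data} of the model are $\delta$ and the relations $v\tle w$, $w\in\val\chi$, $w\in S_\chi$ and $w\in\dn S_\chi$.

\section{Walks and traps}

In this section we isolate what a structure needs in order to simulate a tree model. The two sections that follow construct such structures.

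Let $M$ be a structure and $\iota$ a type, whose elements we think of as times. Suppose that $M$ contains a total preorder $\preceq$ on $M_\iota$ and a function $\kappa\colon M_\iota\to K$, giving the position at each time. For an upset $P$ contained in $M$ we put
\[[P]\;:=\;\exists x\,\forall y\,(x\preceq y\to\kappa y\in P).\]
A witness for $[P]\to[Q]$ is a pair $U\colon\iota\to\iota$, $Y\colon\iota\to\iota\to\iota$. Given a time $x$ after which the walk is claimed to stay in $P$, it claims that the walk stays in $Q$ after $Ux$. If this is refuted at time $x'$, it must refute the first claim at time $Yxx'$. To defeat it, the walk should go to a node outside $Q$ but in $P$, and then not descend for a long time.

\begin{definition}[trap]
A \textbf{trap} for $(U,Y)$ in $S\subseteq K$ is a pair of times $(x,x')$ such that
\[\kappa x=\kappa x'\in S,\qquad Ux\preceq x',\qquad x\preceq Yxx'\ \text{ implies }\ \kappa x\tle\kappa(Yxx').\]
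\end{definition}

\begin{definition}[walk]
Let $(S_i)_{i\in\N}$ be a family of subsets of $K$. We call $(\iota,\preceq,\kappa)$ a \textbf{walk} in $M$ for this family if there are $m,F,G,G'\in M$ such that the following hold in $M$.
\begin{itemize}
\item[(W1)] For every $x$ there is $y\succeq x$ with $\kappa y=w_0$.
\item[(W2)] If $x\preceq y$, then $x\preceq mxy$, and $\kappa(mxy)$ lies below both $\kappa x$ and $\kappa y$.
\item[(W3)] If $FiUY\preceq y$ and $\kappa y\in\dn S_i$, then $(GiUYy,\,G'iUYy)$ is a trap for $(U,Y)$ in $S_i$.
\end{itemize}
\end{definition}

Notice that (W1) does not ask for a functional producing $y$ from $x$.

\begin{theorem}[Simulation]\label{thm:sim}
Let $M$ contain the data of a tree model and a walk for its family $(S_\chi)$. Let $\varphi^\circ$ be the result of replacing each $R(\vec d)$ in $\varphi$ by $[\val{R(\vec d)}]$, with individual variables of type $0$. Then
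\[M\Vdash\forall\vec d\,\big(\varphi^\circ(\vec d)\leftrightarrow[\val{\varphi(\vec d)}]\big)\]
for every formula $\varphi$. For a sentence $\varphi$, we have $M\Vdash\varphi^\circ$ if and only if $w_0\in\val\varphi$.
\end{theorem}

\begin{proof}
We use induction on $\varphi$ and reason in $M$. The Gödel number $\chi$ of $\varphi(\vec d)$ is given by a term in $\vec d$, so all steps are uniform in $\vec d$.

\noindent\textbf{1) Falsity and conjunction.} The operation $[-]$ is monotone, and $[\emptyset]$ is absurd because $\preceq$ is reflexive. From witnesses for $[P]$ and $[Q]$ we obtain one for $[P\cap Q]$ by taking the later of the two.

\noindent\textbf{2) Disjunction and existential quantification.} Let $\val\chi=\bigcup_dP_d$. By monotonicity, $\exists d\,[P_d]$ implies $[\val\chi]$. Conversely, let $x$ witness $[\val\chi]$. Let $u$ be the lowest node of $\val\chi$ below $\kappa x$, and put $d=\delta(\chi,\kappa x)$, so that $u\in P_d$. If $x\preceq y$, then by (W2) the node $\kappa(mxy)$ belongs to $\val\chi$ and lies below $\kappa x$. Therefore $u\tle\kappa(mxy)\tle\kappa y$, and $\kappa y\in P_d$. So $x$ witnesses $[P_d]$.

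\noindent\textbf{3) Implication and universal quantification.} Let $\val\chi=\bigcap_d(P_d\Rightarrow Q_d)$. By step 1, $[\val\chi]$ implies $\forall d\,([P_d]\to[Q_d])$. Conversely, assume the latter. Its Dialectica translation gives $U_0,Y_0$ such that, for all $d,x,x'$,
\begin{equation}\label{eq:imp}
\big(x\preceq Y_0dxx'\to\kappa(Y_0dxx')\in P_d\big)\to\big(U_0dx\preceq x'\to\kappa x'\in Q_d\big).
\end{equation}
Define $Ux=U_0dx$ and $Yxx'=Y_0dxx'$ with $d=\delta(\chi,\kappa x)$. We claim that $F\chi UY$ witnesses $[\val\chi]$. Suppose that $F\chi UY\preceq y$ and $\kappa y\notin\val\chi$. Then $\kappa y\in\dn S_\chi$, and (W3) provides a trap $(x,x')$ in $S_\chi$. For $d=\delta(\chi,\kappa x)$ we have $\kappa x=\kappa x'\in P_d\setminus Q_d$. The premise of \eqref{eq:imp} holds because $P_d$ is an upset, and its conclusion fails. This is a contradiction, and since membership in $\val\chi$ is decidable the claim follows.

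Finally, by (W1), the sentence $[P]$ is true in $M$ exactly when $w_0\in P$, and it is its own translation.
\end{proof}

\section{Completeness for System T}

We now construct a walk whose times are the natural numbers. We first show that the calls which $F$, $G$ and $G'$ can make to one another are well-founded, whatever their answers may be. We then build the walk and the three functionals together. Lastly we express the result in the language of arithmetic.

\subsection{Evaluation with oracles}

Consider the closed terms built by application from numerals, successor, combinators, recursors and any set of \textbf{oracle constants}. An oracle constant has a type $\rho_1\to\dots\to\rho_k\to0$ with $k\geq1$, and its arity is $k$. The other constants have the arity of their defining equations. A \textbf{value} is a numeral, or a constant applied to fewer values than its arity. A \textbf{call} is an oracle constant applied to as many values as its arity.

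An application is evaluated by evaluating the function, then the argument, and then contracting and continuing if the arity is reached. Successor, combinators and recursors are contracted by their equations. A call may be replaced by \emph{any} numeral, its \emph{answer}. A \textbf{run} of a term is a maximal sequence of such steps.

\begin{definition}[subordinate calls]
A \textbf{probe} of a term $t$ is a term $tN_1\dots N_j$ of type $0$ in which each $N_l$ is a numeral or an oracle constant. For calls $c,c'$ we write $c'\ll c$ if $c'$ is made in some run of a probe of an argument of $c$.
\end{definition}

\begin{proposition}\label{prop:wf}
Every run is finite, and $\ll$ is well-founded.
\end{proposition}

\begin{proof}
We use Tait's method~\cite{tait}. Call a term \emph{good} if all its runs are finite, make only calls in the well-founded part of $\ll$, and end in good values. Every numeral is a good value. A value $V$ of function type is good if the term $VW$ is good for each good value $W$. This is a definition by recursion on types, and good terms are closed under application. Successor and the combinators are good by their equations, and the recursors by induction on the numerical argument.

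An oracle constant is good by induction on its type. Indeed, apply it to good values to form a call $c$. The probes of these values only involve, as further arguments, numerals and oracle constants of smaller type, so they are good. Hence all $c'\ll c$ are in the well-founded part, and so is $c$. Thus all terms are good, and in particular all calls are.
\end{proof}

If we fix an answer for every call, each term has a single run. The values then form a structure, in which the application of $V$ to $W$ is the outcome of the run of $VW$.

\subsection{A primitive recursive walk}

\begin{theorem}[Existence of walks]\label{thm:walk}
Let $h\colon\N\to\N$, and suppose that $\tle$ and the relations $w\in S_i$ and $w\in\dn S_i$ are primitive recursive in $h$. Then there is a structure $M$ which is a model of $\T$, contains $h$, and has a walk $(0,\leq,\kappa)$ for $(S_i)$ with $\kappa$ primitive recursive in $h$.
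\end{theorem}

\begin{proof}
Take as oracle constants $h$, the $\mathsf{eq}_\rho$, and $F,G,G'$ with the types required in (W3). A \emph{task} is a triple of values $a=(i,U,Y)$ of types $0$, $1$ and $0\to0\to0$. The calls $FiUY$, $GiUYy$ and $G'iUYy$ \emph{concern} $a$. They all have the same $\ll$-predecessors, so $\ll$ induces a well-founded relation on tasks. We write $a'<a$ for its transitive closure. A node $u$ \emph{sees} $a$ if $u\in\dn S_i$. If $u$ does not see $a$, then no node above $u$ does.

\noindent\textbf{1) The machine.} We describe a machine with oracle $h$. It has a clock that counts its steps, and a position in $K$, initially $w_0$. It can read the clock and its past positions. Let $\kappa(n)$ be the position at time $n$. Since this is found by running the machine for $n$ steps, $\kappa$ is primitive recursive in $h$.

The machine keeps two tables, initially empty. One assigns a number $z(a)$ to some tasks, which are then \emph{dated}. The other assigns a pair $\mathrm{trap}(a)$ to some tasks, which are then \emph{settled}. A task is \emph{pending} if it is dated but not settled. There are two procedures, each started at the position $u$ given as its second argument. They may raise a task as an exception, which is passed outwards until it is caught in step (ii) below.

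The procedure $\Eval(t,u)$ runs the term $t$ and returns its outcome. It answers calls to $h$ correctly, and calls to $\mathsf{eq}_\rho$ by comparing values syntactically. At a call concerning $a$ we say that $a$ is \emph{met}. If $a$ is not dated, then $z(a)$ is set to the current time. A call to $F$ is answered by $z(a)$. At a call to $G$ or $G'$ with last argument $y$, the machine waits until the clock has passed $y$, and continues as follows.
\begin{itemize}
\item If $y<z(a)$, or if $\kappa(y)$ does not see $a$, the answer is $0$.
\item Otherwise the answer is the first, respectively second, component of $\mathrm{trap}(a)$. If $a$ is not yet settled, the machine first executes $\Settle(a,u)$ when $u$ sees $a$, and raises the exception $a$ when it does not.
\end{itemize}

The procedure $\Settle(a,u)$ is used when $a=(i,U,Y)$ is dated and $u$ sees it. It repeats the following \emph{round} as long as $a$ is not settled.
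\begin{itemize}
\item[(i)] \emph{Attempt.} Find $w\in S_i$ above $u$ and move there. Let $x$ be the current time. Compute $n=\Eval(Ux,w)$ and wait until the clock has passed $n$. Let $x'$ be the current time. Compute $n'=\Eval(Yxx',w)$ and wait until the clock has passed $n'$. Set $\mathrm{trap}(a)=(x,x')$.
\item[(ii)] When the attempt finishes or is interrupted by an exception $b$, move back to $u$. If there was an exception $b$ and $u$ does not see $b$, leave the procedure by raising $b$ again.
\item[(iii)] Execute $\Settle(a',u)$ for each task $a'$ that $u$ sees and that was met during the attempt, at any depth of nesting.
\end{itemize}
The main program stays at $w_0$ and goes through all tasks $a$. It dates $a$ if necessary, and executes $\Settle(a,w_0)$ if $w_0$ sees $a$.

\noindent\textbf{2) Termination.} We prove the following by induction on $a$, for any $u$ seeing $a$ and any finite contents of the tables.
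\begin{quote}
$\Settle(a,u)$ stops after finitely many steps. It meets only tasks $a'<a$, stays above $u$, and ends at $u$. If it raises an exception, then $u$ does not see that exception. Otherwise it leaves $a$ settled, together with every task that $u$ sees and that was dated during the execution.
\end{quote}
The terms $Ux$ and $Yxx'$ are probes of $U$ and $Y$. So the two runs in an attempt are finite and concern only tasks $a'<a$. By the induction hypothesis the attempt is finite, stays above $w$, and meets only tasks $a'<a$. The hypothesis then applies to the finitely many procedures in (iii). Thus each round is finite. If a round is completed, every task that $u$ sees and that was dated in this round is settled. For those dated in (i) this is the purpose of (iii), and for those dated in (iii) it is the induction hypothesis.

It remains to bound the number of rounds. Consider a completed round whose attempt was interrupted by $b$. Then $u$ sees $b$, but $w$ does not. When $b$ was first raised it was not settled, and there was a past time $y\geq z(b)$ such that $\kappa(y)$ sees $b$. No position taken during the attempt sees $b$, so $y$ precedes the move to $w$. Hence $b$ was already pending when the round began, and it is settled in (iii). The finite set of pending tasks that $u$ sees has therefore lost an element and gained none. This can happen only finitely often, which completes the induction.

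The root sees every exception, so none reaches the main program. Hence all tasks are eventually dated, and all those seen by $w_0$ are settled. No entry is overwritten, because an attempt for $a$ does not meet $a$.

\noindent\textbf{3) The structure.} Answer the calls to $h$ and $\mathsf{eq}_\rho$ as above, and answer $FiUY$ by $z(a)$. Answer $GiUYy$ and $G'iUYy$ by the components of $\mathrm{trap}(a)$ if $y\geq z(a)$ and $\kappa(y)$ sees $a$, and by $0$ otherwise. Let $M$ be the resulting structure of values. It is a model of $\T$ and contains $h$, hence also $\kappa$.

Every answer given by the machine agrees with these answers. So in the attempt that settles $a$, the numbers $n$ and $n'$ are $Ux$ and $Yxx'$ as computed in $M$. The position is $w$ at the times $x$ and $x'$, we have $n\leq x'$, and the position stays above $w$ from time $x$ until after $n'$. Thus $\mathrm{trap}(a)$ is a trap, and (W3) holds. Condition (W1) holds because the main program is resumed infinitely often.

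Successive positions are comparable. Since $K$ is a tree, it follows by induction on $y\geq x$ that the set $\{\kappa(x),\dots,\kappa(y)\}$ has a least element. A bounded search finds a time $mxy$ at which it is attained, and this gives (W2).
\end{proof}

\subsection{Characterisation of the logic}

Two standard facts about definability remain to be supplied. Call an arithmetical formula $A(\vec x)$ \textbf{absolute} for $M$ if $M$ contains the relation $R$ that $A$ defines in $\N$, and $M\Vdash A(\vec x)\leftrightarrow R(\vec x)$.

\begin{proposition}\label{prop:abs}
Any finitely many arithmetically definable functions are primitive recursive in a function $h$ with the following property: each relation primitive recursive in $h$ is defined by an arithmetical formula that is absolute for every structure containing $h$.
\end{proposition}

\begin{proof}
Define the graph of each given function by a formula $A(\vec x,y)$ built from equations by $\wedge$, $\neg$ and $\exists$. For a formula $B(\vec x,y)$, let $h_B(\vec x)$ be $y+1$ for the least $y$ satisfying $B$, and $0$ if there is none. Let $h$ code the finitely many $h_B$ for which $\exists y\,B$ is a subformula of one of the formulas $\exists y\,A$. The given functions are primitive recursive in $h$.

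Let $M$ contain $h$. The absolute formulas include the equations and are closed under the connectives. If $B$ is absolute and $M$ contains $h_B$, then $\exists y\,B$ is absolute, because the implications
\[B(\vec x,y)\to h_B(\vec x)\neq0,\qquad h_B(\vec x)\neq0\to B(\vec x,h_B(\vec x)-1)\]
are equivalent in $M$ to true universal statements. By bounded search, the absolute formulas are also closed under bounded quantifiers. It follows that the subformulas above are absolute, and that the graph of $h$ has an absolute definition. So does the statement that $s$ codes an initial segment of $h$. A relation primitive recursive in $h$ can be written as
\[\exists s\,\big(s\text{ codes an initial segment of }h\ \wedge\ R_0(\vec x,s)\big),\]
with $R_0$ primitive recursive and with a bound on the least $s$ that is primitive recursive in $h$. This formula is absolute.
\end{proof}

\begin{proposition}\label{prop:univ}
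There is a tree model with arithmetically definable data in which $w_0\in\val\psi$ holds only if the sentence $\psi$ is valid in all Kripke models with constant domain.
\end{proposition}

\begin{proof}
Rooted Kripke models with an infinite constant domain are the models of a classical two-sorted theory, in which the forcing of each formula is expressible. Add the statements that the root does not force $\psi$, for all invalid $\psi$. Validity is recursively enumerable, so this theory is arithmetically definable. It is consistent: choose a countable countermodel for each $\psi$, duplicate individuals to make every domain $\N$, and add a common root forcing no atoms. Henkin's construction gives a model with domain $\N$ and an arithmetically definable elementary diagram. Unravel it into the tree of finite ascending sequences of nodes starting at the root. This preserves forcing, and the data are definable from the diagram.
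\end{proof}

We can now put the pieces together.

\begin{theorem}[Completeness of the Dialectica interpretation]\label{thm:main}
There is a substitution $(-)^*$ of arithmetical formulas for relation symbols such that the following are equivalent for every first-order sentence $\varphi$ without $E$:
\begin{enumerate}
\item $\IQC\vdash\varphi$;
\item every arithmetical instance of $\varphi^E$ is interpretable;
\item $(\varphi^E)^*$ is interpretable;
\item $\IHA+\AC+\IP+\MP\vdash(\varphi^E)^*$.
\end{enumerate}
Moreover, any sentence $\psi$ for which $\psi^*$ is interpretable is valid in all Kripke models with constant domain.
\end{theorem}

\begin{proof}
Take the tree model of Proposition~\ref{prop:univ}. Apply Proposition~\ref{prop:abs} to its data to obtain $h$, and Theorem~\ref{thm:walk} to obtain $M$ and $\kappa$. The relation $\kappa(y)\in\val\chi$ is primitive recursive in $h$, so it has an absolute definition $A(y,\chi)$. Put
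\[R(\vec d)^*\;:=\;\exists x\,\forall y\,\big(x\leq y\to A(y,\ulcorner R(\vec d)\urcorner)\big).\]
Then $M\Vdash\psi^*\leftrightarrow\psi^\circ$ for every $\psi$. If $\psi^*$ is interpretable, it is forced, since $M$ is a model of $\T$. By Theorem~\ref{thm:sim} we have $w_0\in\val\psi$, which proves the last assertion. Taking $\psi=\varphi^E$ gives $(3)\Rightarrow(1)$, by Section~\ref{sec:kripke}. The implication $(2)\Rightarrow(3)$ is trivial, and $(1)\Rightarrow(2)$ and $(3)\Leftrightarrow(4)$ follow from Theorem~\ref{thm:sound}.
\end{proof}

\begin{theorem}[Propositional completeness]\label{thm:prop}
There are $\Sigma^0_2$ sentences $A_0,A_1,\dots$ such that a propositional formula $\varphi(p_0,\dots,p_n)$ is provable in $\IPC$ if and only if $\varphi(A_0,\dots,A_n)$ is interpretable.
\end{theorem}

\begin{proof}
Enumerate the propositional models on finite trees in which only finitely many letters have non-empty value, and put them above a new root that forces no letter. By the finite model property, the root forces exactly the theorems of $\IPC$. Provability in $\IPC$ is primitive recursive, so the data of this model are too. Apply Theorem~\ref{thm:walk} with $h=0$. Then $\kappa$ is primitive recursive, $A_j=[\val{p_j}]$ is a $\Sigma^0_2$ sentence, and we conclude by Theorems~\ref{thm:sound} and~\ref{thm:sim}.
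\end{proof}

\begin{remark}
The class $\Sigma^0_2$ cannot be replaced by $\Pi^0_2$ or a lower class, because $\MP$ proves $\neg\neg A\to A$ for all $\Pi^0_2$ sentences. Notice also that the numbers of $M$ are standard. So both theorems remain true if the witnessing terms may be verified in $\IHA$ with classical logic and all true arithmetical sentences.
\end{remark}

\section{Extensional models}

The functional $F$ of Theorem~\ref{thm:walk} inspects the syntax of its arguments. This is not possible in a well-pointed category, nor under Spector's rule. In this section we let each time carry a history, so that $F$ can recover what it needs from the values of $U$ and $Y$ alone.

\subsection{A transfinite walk}\label{sec:trans}

Fix a tree $K$ and a limit ordinal $\theta\leq\omega_1$. Let $\Omega$ be the set of finitely supported functions $\theta\to\N$, well-ordered by comparing the highest digit at which they differ. For $\alpha\leq\theta$, an \textbf{$\alpha$-block} is a class of elements that agree in all digits of index $\geq\alpha$. Blocks are intervals. We write $s\leq_\alpha t$ if $s\leq t$ or $s$ and $t$ lie in the same $\alpha$-block. For $\alpha<\theta$, a set of elements $s\leq_\alpha t$ is countable, and its supremum $\lambda$ satisfies $\lambda\leq_{\alpha+1}t$.

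For each node $v$ choose a sequence $g_v(0),g_v(1),\dots$ of nodes above $v$, in which all even terms are $v$ and each node above $v$ occurs infinitely often. The \textbf{colour} of an $\alpha$-block is found by starting at $w_0$ and reading its non-zero digits of index $\geq\alpha$ from the highest down, the digit $n$ taking us from $v$ to $g_v(n)$. Let $\kappa(s)$ be the colour of the $0$-block $\{s\}$.

\begin{proposition}\label{prop:blocks}
\begin{enumerate}
\item In a block of colour $v$, all points have colour above $v$. The first point has colour $v$, and the points of colour $v$ are cofinal.
\item If $\kappa(s)\tle w$ and $\alpha<\theta$, then the $(\alpha+1)$-block of $s$ contains an $\alpha$-block of colour $w$ lying after $s$.
\item If $s\leq t$, then some point of $[s,t]$ has colour below both $\kappa(s)$ and $\kappa(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For cofinality in (1), increase the highest non-zero digit of index $<\alpha$, if there is one, to an even number, and erase the lower digits. The rest of (1) is clear. For (2), increase the digit of index $\alpha$ suitably. For (3), suppose $s<t$. Let $\beta$ be the highest index at which they differ, and $v$ the colour of their common $(\beta+1)$-block. If $s(\beta)$ is even, the $\beta$-block of $s$ has colour $v$ and we use cofinality. Otherwise the next $\beta$-block has colour $v$ and we take its first point.
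\end{proof}

\begin{definition}[atoms]
An \textbf{atom} is a sequence $e\colon\gamma+1\to\Omega$ with $\gamma$ a countable ordinal and $e(0)=0$. Its \textbf{time} is $\bar e=e(\gamma)$. Let $\At$ be the set of atoms and $o$ the atom of length one. Put $\kappa e=\kappa(\bar e)$, and $e\preceq e'$ if $\bar e\leq\bar e'$.

We write $e\sqsubseteq e'$ if $e$ is an initial segment of $e'$. We write $e\sqsubseteq_\alpha e'$ if, in addition, $e'(j)\leq_\alpha e'(i)$ whenever $\gamma\leq i<j$, where $\gamma$ is the last index of $e$. For a finite set or tuple $p$ of atoms, put
\[\cl_\alpha(p)=\{e'\mid e\sqsubseteq_\alpha e'\text{ for some }e\in p\cup\{o\}\}.\]
A pair of functions $U\colon\At\to\At$, $Y\colon\At^2\to\At$ is \textbf{$(\alpha,p)$-bounded} if $Ux\in\cl_\alpha(p,x)$ and $Yxx'\in\cl_\alpha(p,x,x')$ for all $x,x'$.
\end{definition}

The relation $\sqsubseteq_\alpha$ is a partial order and grows with $\alpha$. We shall also use that
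\begin{equation}\label{eq:split}
e\sqsubseteq e'\sqsubseteq e''\ \text{ and }\ e\sqsubseteq_\alpha e''\qquad\text{imply}\qquad e'\sqsubseteq_\alpha e''.
\end{equation}
By Proposition~\ref{prop:blocks}(1) with $\alpha=\theta$, the atoms satisfy (W1). If $x\preceq y$, let $mxy$ be $y$ followed by the point given by Proposition~\ref{prop:blocks}(3), and otherwise let $mxy=y$. Then (W2) holds and $mxy\in\cl_0(y)$.

\begin{proposition}\label{prop:FG}
There are set-theoretic functions $F$ and, for each $S\subseteq K$, $G_S$ and $G'_S$, with the following properties. Whenever $\alpha<\theta$ and $(U,Y)$ is $(\alpha,p)$-bounded:
\begin{enumerate}
\item $FUY\in\cl_{\alpha+1}(p)$, and $G_SUYy$ and $G'_SUYy$ belong to $\cl_{\alpha+1}(y)$;
\item if $FUY\preceq y$ and $\kappa y\in\dn S$, then $(G_SUYy,G'_SUYy)$ is a trap for $(U,Y)$ in $S$.
\end{enumerate}
\end{proposition}

The point is that these functions do not depend on $\alpha$ or $p$.

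\begin{proof}
\textbf{1) Construction of $F$.} Consider the values that do not extend an argument:
\[N=\{o\}\cup\{Ux\mid x\not\sqsubseteq Ux\}\cup\{Yxx'\mid x\not\sqsubseteq Yxx'\text{ and }x'\not\sqsubseteq Yxx'\}.\]
If the times of these atoms are unbounded in $\Omega$, put $FUY=o$. Otherwise let $\lambda$ be their supremum, and choose a countable $N_0\subseteq N$ in which they all occur. Choose an ultrafilter $\mathcal U$ on $N_0$ containing each set $\{n\mid n_0\preceq n\}$ with $n_0\in N_0$. The atoms $q$ with $\{n\mid q\sqsubseteq n\}\in\mathcal U$ form a chain under $\sqsubseteq$, whose union $b$ is a sequence of countable length. Let $FUY$ be $b$ followed by $\lambda$.

Suppose that $(U,Y)$ is $(\alpha,p)$-bounded. Then $N\subseteq\cl_\alpha(p)$, so its times are bounded. Since $p$ is finite, there is $e\in p\cup\{o\}$ such that $X=\{n\in N_0\mid e\sqsubseteq_\alpha n\}$ belongs to $\mathcal U$. Thus $b$ extends $e$. Let $i$ be an index of $b$ that is at least the last index of $e$. For any index $j>i$ of $b$, some member of $X$ agrees with $b$ up to $j$, so $b(j)\leq_\alpha b(i)$. The members of $X$ that agree with $b$ up to $i$ form a set in $\mathcal U$, so their times have supremum $\lambda$. These times are all $\leq_\alpha b(i)$, and hence $\lambda\leq_{\alpha+1}b(i)$. Therefore $e\sqsubseteq_{\alpha+1}FUY$.

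\noindent\textbf{2) Construction of $G_S$ and $G'_S$.} If the hypothesis of (2) holds and some $\cl_\beta(y)$ contains both components of a trap in $S$, choose such a trap with $\beta$ least. Otherwise return $(y,y)$. It suffices to find a trap within $\cl_{\alpha+1}(y)$ when $(U,Y)$ is $(\alpha,p)$-bounded and the hypothesis of (2) holds.

Choose $w\in S$ above $\kappa y$. The $(\alpha+1)$-block of $\bar y$ contains an $\alpha$-block $B$ of colour $w$ whose first point $s$ lies after $\bar y$. Let $x$ be $y$ followed by enough copies of $s$, at least one, to make it longer than every atom in $p$.

We claim that if $x\sqsubseteq_\alpha x'$ and $e$ is $Ux$ or $Yxx'$, then $\bar e\leq_\alpha s$. If $x\not\sqsubseteq e$, then $e\in N$, so $\bar e\leq\lambda\leq\bar y<s$. Suppose that $x\sqsubseteq e$. By boundedness $q\sqsubseteq_\alpha e$ for some $q\in p\cup\{o,x\}$. Comparing lengths gives $q\sqsubseteq x$, so $x\sqsubseteq_\alpha e$ by \eqref{eq:split}. This proves the claim.

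Hence there is $s'\in B$ of colour $w$ that is at least the time of $Ux$. Let $x'$ be $x$ followed by $s'$. If $x\preceq Yxx'$, then by the claim the time of $Yxx'$ lies in $B$, so its colour is above $w$. Thus $(x,x')$ is a trap, and $x,x'\in\cl_{\alpha+1}(y)$.
\end{proof}

\subsection{Kripke models in Gödel fibrations}

\begin{theorem}[Representation]\label{thm:fib}
For every tree $K$ there is a well-pointed cartesian closed category $\mathsf B$ with a natural numbers object such that, for the fibration $\mathsf p$ of all sets of points, the Heyting algebra $\Up(K)$ embeds in the poset reflection of $\Dial(\mathsf p)_1$. Moreover, each tree model on $K$ gives an interpretation of the relation symbols in $\Dial(\mathsf p)$ that validates exactly the sentences forced at its root.
\end{theorem}

\begin{proof}
Take $\theta=\omega_1$. A \emph{space} is a set $X$ together with, for each $k$, a set of maps $\At^k\to X$ called \emph{plots}. We require that constant maps are plots, and that plots are closed under precomposition with the \emph{coordinate maps} $\At^l\to\At^k$, whose components are projections. We also require closure under countable case distinctions: if the $f_n\colon\At^k\to X$ are plots and $\nu\colon\At^k\to\N$ is any function, then $p\mapsto f_{\nu(p)}(p)$ is a plot. Morphisms are the functions that preserve plots.

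This category is well-pointed and cartesian closed. Products are formed componentwise. The exponential $X'^X$ is the set of morphisms, and $f$ is a plot of it if $q\mapsto f(\pi q)(gq)$ is a plot for every coordinate map $\pi$ and every plot $g$ of $X$.

Make $\N$ a space in which all maps are plots. Every function into $\N$ is then a morphism. By case distinction, a function on $\N\times X$ is a morphism as soon as its restriction to each $\{n\}\times X$ is. So $\N$ is a natural numbers object and the recursors are morphisms.

Make $\At$ a space whose plots are the maps $f$ for which there is $\alpha<\omega_1$ with $f(p)\in\cl_\alpha(p)$ for all $p$. Each atom involves only countably many digits, so it belongs to some $\cl_\alpha(\emptyset)$, and constant maps are plots. Case distinctions are allowed because countable subsets of $\omega_1$ are bounded. Let $\mathsf B$ be the full subcategory generated by $\N$ and $\At$ under finite products and exponentials.

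If $p\mapsto(U_p,Y_p)$ is a plot, then there is one $\alpha$ such that each $(U_p,Y_p)$ is $(\alpha,p)$-bounded. By Proposition~\ref{prop:FG}(1), the functions $F$, $G_S$ and $G'_S$ are therefore morphisms, and so is $m$. Applying Proposition~\ref{prop:FG}(2) to constant plots gives (W3). So the structure of Example~\ref{ex:fib} has a walk $(\At,\preceq,\kappa)$ for every family $(S_i)$, and it contains all numerical functions. Theorem~\ref{thm:sim} now gives the second assertion. Applied to models with two propositional letters, it shows that $P\mapsto[P]$ preserves the Heyting operations, and that $[P]\to[Q]$ is forced only if $P\subseteq Q$.
\end{proof}

Applying this to the model of Proposition~\ref{prop:univ}, we obtain:

\begin{corollary}
There is a Gödel fibration with Boolean quantifier-free part, over a well-pointed base, with an interpretation of the relation symbols that validates $\varphi^E$ if and only if $\IQC\vdash\varphi$.
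\end{corollary}

\subsection{Completeness under weak extensionality}

The category above has a new base type of atoms. To return to the language of $\WEHA$, we code atoms by functionals of type $2$ in the full set-theoretic type structure. The codes must be such that terms cannot forge them. Throughout this subsection $K=\{0,\dots,n_K\}$ is finite.

We use four kinds of oracle constants:
\begin{itemize}
\item a constant $\dot r$ of type $1$ for each $r$ in a set $C\subseteq\N^\N$;
\item a constant $\dot e$ of type $2$ for each atom $e$;
\item the \emph{tests} $\preceq$, $\kappa$ and $Z$, with arguments of type $2$ and numerical results;
\item the \emph{producers} $m$, $F$, $G_S$ and $G'_S$, with type $2$ in place of $\At$.
\end{itemize}
The \emph{erasure} of a term replaces all $\dot r$ by one constant $\star_1$, and all $\dot e$ by one constant $\star_2$. The erased terms do not depend on $C$ or $\theta$, and we use them to choose both. On erased calls, $\ll$ is recursively enumerable and well-founded, so its height is a recursive ordinal~\cite[Chapter~I]{sacks}. Let $\theta$ be a larger recursive limit ordinal, and form $\Omega$ and $\At$ as in Section~\ref{sec:trans}. The \emph{rank} of a call is the rank of its erasure. It decreases along $\ll$.

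For an erased term $t$ of type $0$, a number $H$ and $g\in\N^\N$, consider the runs in which each call $\star_1n$ has an answer $\leq g(n)$ and all other calls have answers $\leq H$. By Proposition~\ref{prop:wf} and König's lemma there are finitely many. Let $t[H,g]$ be their largest outcome. It is computable from $t$, $H$ and finitely many values of $g$.

We choose $C$ to be the image of a computable injection $2^\N\to\N^\N$ such that, for all distinct $r,r_1,\dots,r_j\in C$, all $H$ and all erased $W$ of type $1$,
\begin{equation}\label{eq:indep}
r(n)>(Wn)[H,\max(r_1,\dots,r_j)]\quad\text{for some }n.
\end{equation}
The maximum is pointwise, and is $0$ if $j=0$. Each such requirement can be secured by finitely extending given initial segments: take a new $n$, extend the $r_l$ far enough to determine the right-hand side, and make $r(n)$ larger. So $C$ is obtained by Mycielski's fusion construction~\cite{mycielski}. At stage $k$ we split each of the current finite sequences, and then secure the first $k$ requirements for all tuples of distinct sequences. Let $g_C$ be a computable pointwise bound for $C$.

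Enumerate the erased terms of type $2$ as $t_0,t_1,\dots$, and choose a computable sequence $n_K<H_{-1}<H_0<H_1<\cdots$ with
\begin{equation}\label{eq:height}
H_k>(t_l\,\star_1)[H_{k-1},g_C]\quad\text{for all }l\leq k.
\end{equation}
There are continuum many atoms of each time, so we may identify $\At$ with $\Omega\times2^\N$, the time being the first component. Fix a computable injection $(e,k)\mapsto r_{e,k}$ of $\Omega\times2^\N\times\N$ into $C$. The \textbf{code} $f_e$ of an atom $e$ is the functional that takes the value $H_k$ at $r_{e,k}$ for each $k$, and $0$ elsewhere. A functional \emph{decodes} to $e$ if it is $f_e$, and to $o$ if it is not a code.

Now interpret $\dot r$ by $r$ and $\dot e$ by $f_e$. Interpret $\preceq$, $\kappa$ and the producers by the functions of Section~\ref{sec:trans}, decoding the arguments and coding any atom that results. Here an argument $U$ of type $2\to2$ decodes to the function sending $x$ to the decoding of $Uf_x$, and similarly for $Y$. Let $Z\Psi$ be $0$ if $\Psi$ is the zero functional $\mathbf 0$, and $1$ otherwise.

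The \emph{true run} of a term answers each call by its denotation, and so ends in a value with the same denotation as the term. A call whose head is a producer or some $\dot e$ has the form $VW$, where $V$ denotes a code $f_e$ and $W$ has type $1$. We call it a \emph{reading} of $e$.

\begin{proposition}[Codes cannot be forged]\label{prop:forge}
If a closed term $t$ denotes $f_e$, then $e$ is read in the true run of $t\dot r$ for some $r\in C$.
\end{proposition}

\begin{proof}
Let $D\subseteq C$ be finite. We first show, by induction along $\ll$, that if all constants $\dot r$ in a reading $VW$ come from $D$, then $W$ does not denote an element of $C\setminus D$. Let $H\geq H_{-1}$ bound the values of all codes on $D$. The induction hypothesis applies to the readings in the true run of $Wn$, for any $n$. Since codes vanish outside $C$, their answers are at most $H$, as are the answers of the tests. So, writing $W'$ for the erasure of $W$, the value of $Wn$ is at most $(W'n)[H,\max D]$ for all $n$. The claim follows from \eqref{eq:indep}.

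Choose $k$ so large that the erasure of $t$ is among $t_0,\dots,t_k$, and that $k'<k$ whenever some $\dot r_{e',k'}$ occurs in $t$. Suppose that $e$ is not read in the true run of $t\dot r_{e,k}$. By the claim, each reading in this run evaluates a code other than $f_e$ either outside $C$, or at some $r$ with $\dot r$ in $t$, or at $r_{e,k}$. In each case its answer is at most $H_{k-1}$. By \eqref{eq:height} the outcome of the run is less than $H_k=f_e(r_{e,k})$, a contradiction.
\end{proof}

\begin{theorem}[Extensional completeness]\label{thm:ext}
The following are equivalent for a propositional formula $\varphi$, where instances are taken by sentences of $\WEHA$:
\begin{enumerate}
\item $\IPC\vdash\varphi$;
\item every instance of $\varphi$ is provable in $\WEHA+\AC+\IP+\MP$;
\item for every instance $A$ of $\varphi$ there are closed terms $t$ of $\WEHA$ such that $\forall y\,A_D(t,y)$ is true in the full type structure.
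\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem~\ref{thm:sound}. Suppose that $\varphi$ fails at the root of a finite tree model, in which the letters not in $\varphi$ have empty value. Carry out the construction above, and let $M$ be the structure of denotations of closed terms with oracle constants. It contains the data of the model and satisfies (W1) and (W2) with $\iota=2$.

\noindent\textbf{1) Boundedness.} We show by induction on $\alpha$ that a reading $c$ of rank $\alpha$, whose constants $\dot e$ come from a finite set $p$, reads an atom of $\cl_{\alpha+1}(p)$. This is clear if the head of $c$ is some $\dot e$. Suppose it is a producer. Let $t$ be an argument of $c$ of type $2$, or one of the terms $U\dot x$ and $Y\dot x\dot x'$ formed from its arguments $U$ and $Y$. Let $q$ be the set of atoms named in $t$.

Each $t\dot r$ is a probe of an argument of $c$. So the readings in its true run have rank less than $\alpha$, and they name only atoms of $q$. By the induction hypothesis and Proposition~\ref{prop:forge}, the denotation of $t$ decodes to an atom of $\cl_\alpha(q)$. Thus the arguments of type $2$ decode into $\cl_\alpha(p)$, and $(U,Y)$, if present, decodes to an $(\alpha,p)$-bounded pair. Proposition~\ref{prop:FG}(1), or the definition of $m$, completes the induction.

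In particular, every pair $(U,Y)$ in $M$ decodes to a bounded pair, since values denoting it occur in a call to $F$. So (W3) holds by Proposition~\ref{prop:FG}(2), with $G$ and $G'$ defined by cases from the finitely many $G_S$ and $G'_S$. By Theorem~\ref{thm:sim}, $M$ does not force $\varphi^\circ$.

\noindent\textbf{2) Elimination of parameters.} The statement that $\Psi$ is the code of an atom of time $s$ is obtained from computable relations and evaluation of $\Psi$ by quantifying over $\N$ and $\N^\N$. The functional $Z$ decides such quantifiers. The order and the colouring of $\Omega$ are computable and $K$ is finite, so $\preceq$ and $\kappa$ are closed terms of $\WEHA$ applied to $Z$. We may therefore write $[P]$ as $[P](Z)$, with $Z$ as its only parameter. Let $\Delta(X)$ be the formula
\[X\mathbf 0=0\ \wedge\ \forall X',\Theta\,\Big(X'\mathbf 0=0\to\Theta X=\Theta\big(\lambda\Psi.\min(1,X\Psi+X'\Psi)\big)\Big),\]
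where $\Theta$ has numerical values. For every $X$ with $X\mathbf 0=0$, the functional $\lambda\Psi.\min(1,X\Psi+Z\Psi)$ equals $Z$. Hence $M\Vdash\Delta(Z)$, and taking $X'=Z$ shows that $M\Vdash\Delta(X)\to\Theta X=\Theta Z$. It follows that
\[M\Vdash[P]\leftrightarrow\exists X\,\big(\Delta(X)\wedge[P](X)\big).\]
The right-hand sides are sentences of $\WEHA$, and they give an instance $A$ of $\varphi$ that $M$ does not force. Terms as in (3) would denote witnesses for $A^D$ in $M$, so there are none.
\end{proof}

\subsection{A law for $\Sigma^0_2$ sentences}

We finish by showing that Theorem~\ref{thm:prop} is false under weak extensionality, so that a second construction was needed.

\begin{theorem}\label{thm:law}
The formula
\[\neg(q_1\wedge q_2)\wedge\bigwedge_{i=1,2}\Big((b_i\to\neg\neg q_i)\wedge\big((b_i\to q_i)\to\neg q_i\vee\neg\neg q_i\big)\Big)\ \to\ \neg q_1\vee\neg q_2\]
is not provable in $\IPC$, but all its $\Sigma^0_2$ instances are provable in $\WEHA+\AC+\IP+\MP$.
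\end{theorem}

\begin{proof}
For a countermodel, put two chains $u_i\tle u'_i$ of length two above a root, with $\val{b_i}=\{u_i,u'_i\}$ and $\val{q_i}=\{u'_i\}$.

Now reason in the theory. Fix $i$, and write $b_i=\exists t\forall y\,B(t,y)$ and $q_i=\exists x\forall y\,Q(x,y)$. A \emph{witness} is a pair $W=(U,V)$ with $\forall t,y\,(B(t,Vty)\to Q(Ut,y))$. By the last hypothesis, $\IP$ and $\AC$, there is $\Phi$ such that, for each witness $W$, $\Phi W=0$ implies $\neg q_i$ and $\Phi W\neq0$ implies $\neg\neg q_i$.

A \emph{refutation} of $t$ is a $y$ with $\neg B(t,y)$. Define $W_x=(U,V)$ as follows. If $t$ has a refutation $\leq x$, then $Ut=0$ and $Vty$ is the least refutation of $t$. Otherwise $Ut=x$ and $Vty=0$. Given $Y$ of type $1$, say that $x$ \emph{survives} if $\Phi W_x\neq0$ and $Q(x,Yx)$. If $\forall y\,Q(x,y)$, then $W_x$ is a witness and $x$ survives. So if nothing survives, then $\neg q_i$ and hence $\neg b_i$. By $\MP$ and $\AC$ there is $k$, with $kYt\geq t$, such that some number $\leq kYt$ survives or refutes $t$. Let $W^Y$ act on $t$ as $W_x$ does, where $x$ is the least survivor $\leq kYt$ if there is one, and $x=kYt$ otherwise.

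If $x$ is the least survivor, then $W^Y$ and $W_x$ agree on every $t$. This is clear when $kYt\geq x$. Otherwise $t<x$ and $t$ has a refutation $\leq kYt$, so both pairs return $0$ and the least refutation. Replacing $kYt$ by $\max(kYt,t)$ in the definition, the only property of $k$ used here concerns the finitely many $t<x$, and so is quantifier-free. Spector's rule therefore gives $\Phi W^Y=\Phi W_x\neq0$. Thus $\Phi W^Y=0$ implies that nothing survives, and so $\neg q_i$.

Conversely, if $\neg q_i$, then $\MP$ and $\AC$ give $Y$ with $\forall x\,\neg Q(x,Yx)$. Nothing survives, so $W^Y$ refutes every $t$. It is then a witness, and $\Phi W^Y=0$. We have shown that $\neg q_i$ is equivalent to the purely existential formula $\exists Y\,(\Phi W^Y=0)$. From $\neg(q_1\wedge q_2)$ we get $\neg\neg(\neg q_1\vee\neg q_2)$, and $\MP$ removes the double negation.
\end{proof}

Together with Theorem~\ref{thm:prop}, this gives:

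\begin{corollary}
Some propositional combination of $\Sigma^0_2$ sentences has a Dialectica interpretation in Spector's system but none in Gödel's.
\end{corollary}

\section{Conclusions}

Gödel proved that intuitionistic logic is sound for the Dialectica interpretation. We have shown that it is also complete, for propositional logic and for predicate logic with relativised quantifiers. The same simulation of Kripke models shows that Gödel fibrations with classical quantifier-free part satisfy no further laws of these kinds, and that the propositional logic of $\WEHA+\AC+\IP+\MP$ is intuitionistic.

Three questions are not settled here. First, we have not axiomatised the predicate logic of the interpretation with \emph{unrelativised} quantifiers. It contains Markov's principle and, by Theorem~\ref{thm:main}, it is contained in the logic of constant domains. Second, under weak extensionality we do not know whether \emph{arithmetical} instances suffice for propositional completeness. This case lies between Theorems~\ref{thm:ext} and~\ref{thm:law}. Third, our coding of atoms needs a finite tree, so for extensional predicate logic we have used an additional base type.

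\paragraph{Related work}
The results are of the kind first proved by de Jongh~\cite{dejongh} for Heyting arithmetic, and developed by Smoryński~\cite{smorynski}, Leivant~\cite{leivant} and van Oosten~\cite{vanoosten}. Smoryński also treated propositional logic in the presence of Markov's principle. Läuchli~\cite{lauchli} proved completeness for an abstract realizability based on invariance under permutations. The closest result on the Dialectica translation is Plisko's~\cite{plisko}, in which witnesses range over all hereditarily recursive operations; see also Visser~\cite{visser}. The structure of Theorem~\ref{thm:walk} is not required to be closed under unbounded search, and this is what makes room for completeness. On the categorical side, Bloomfield, Jipsen and de Paiva~\cite{bjp} embed a Heyting algebra in a Dialectica algebra built over that same Heyting algebra. They also show that the construction over all sets collapses to four elements under the axiom of choice, so some restriction on morphisms, as in Theorem~\ref{thm:fib}, is necessary.

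Several of our tools are borrowed. The idea of representing a Kripke model by the limiting behaviour of a recursive function is Solovay's~\cite{solovay}, although his function only climbs. Proposition~\ref{prop:wf} adapts Tait's computability argument~\cite{tait}. The spaces of Theorem~\ref{thm:fib} are a form of the logical relations of varying arity of Jung and Tiuryn~\cite{jt}. The pair $W^Y$ in Theorem~\ref{thm:law} is a variant of the use of extensionality by Grilliot~\cite{grilliot} and Escardó~\cite{escardo}.

\end{document}
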